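\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\cP}{\mathcal P}

\title{Computing distances on graph associahedra in time $2^{O(k\log\log k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the graph associahedron of a connected graph $G$ are the elimination trees of $G$, and two of them are adjacent if they differ by a rotation. Cunha, Sau, Souza, and Valencia-Pabon [ICALP 2025] showed that deciding whether two elimination trees are at distance at most $k$ is fixed-parameter tractable. Their dependence on $k$ is a tower of exponentials of height $O(k^2)$. We solve the problem for every graph $G$ in time $2^{O(k\log\log k)}\cdot(|V(G)|+|E(G)|)$ and polynomial space. The algorithm rests on an encoding theorem: up to the order of independent rotations, a shortest sequence of $k$ rotations can be recovered from its two ends and $O(k\log\log k)$ bits.
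\end{abstract}

\section{Introduction}

Let $G$ be a connected graph. To build an \emph{elimination tree} of $G$, select a vertex $r$ as the root and attach to it an elimination tree of each component of $G-r$. If $u$ is the parent of $v$, the \emph{rotation} of $uv$ selects $v$ just before $u$ instead of just after it. Thus $v$ takes the place of $u$, the vertex $u$ becomes a child of $v$, and the subtrees of $v$ that contain a neighbor of $u$ are handed over to $u$. Elimination trees and rotations form the skeleton of a polytope, the \emph{graph associahedron} of $G$~\cite{CD}. Paths give the classical associahedra, and complete graphs give the permutahedra. We call a shortest rotation sequence between two elimination trees a \emph{geodesic}.

\paragraph{Related work.}
Distances on graph associahedra can be computed in polynomial time for complete split graphs~\cite{CPV2}. They are NP-hard to compute in general, by a result of Ito et al.~\cite{Ito}, and even for paths, by a result of Dorfer~\cite{Dorfer}. For paths, parameterized algorithms go back to Cleary and St.~John~\cite{CS} and Lucas~\cite{Lucas}, and Li and Xia~\cite{LX} achieve the dependence $3.82^k$ on the distance $k$. Single-exponential algorithms are also known for flips in triangulations of planar point sets~\cite{KSX,FLMW,ADK}.

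In those settings each flip interacts with a bounded number of others, whereas a vertex of an elimination tree may have arbitrarily many children. Moreover, a geodesic may have to take apart a subtree that its two ends have in common~\cite{MP}. Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV} overcame these obstacles with a marking scheme and obtained the first fixed-parameter algorithm for arbitrary graphs. Its stated running time is $f(k)\cdot|V(G)|$, where $f$ is a tower of exponentials of height $O(k^2)$, and they asked for a better function $f$.

\paragraph{Our results.}
We study the following problem.

\begin{center}
\fbox{\parbox{.92\textwidth}{\textsc{Rotation Distance}\\
\textbf{Instance:} A connected graph $G$, elimination trees $T,T'$ of $G$, and an integer $k$.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Can $T$ be transformed into $T'$ by at most $k$ rotations?}}
\end{center}

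\begin{theorem}\label{thm:main}
\textsc{Rotation Distance} can be solved deterministically in polynomial space and in time $2^{O(k\log\log k)}\cdot(|V(G)|+|E(G)|)$.
\end{theorem}

This bound cannot be obtained by finding a few relevant vertices and trying all rotation sequences on them. Indeed, for the star with $k$ leaves, $k$ rotations already lead from one tree to $k!$ different trees. We show that far fewer trees lie between two given ones.

\begin{corollary}\label{cor:count}
Two elimination trees at distance $k$ are joined by $2^{O(k\log\log k)}$ geodesics, up to exchanging consecutive rotations on disjoint pairs of vertices. These geodesics visit $2^{O(k\log\log k)}$ elimination trees in total.
\end{corollary}

The second number is at least $2^k$ when the $k$ rotations are pairwise disjoint. We do not reach the bound $2^{O(k)}$, which we leave open.

Two of our tools come from earlier work. Reordering local transformations so that they have a short description is an idea of Sleator, Tarjan, and Thurston~\cite{STT92}. It is used algorithmically in~\cite{KSX,FLMW}, and our order resembles the stack-based one of~\cite{ADK}. Shortening a rotation sequence by projecting it goes back to~\cite{STT88}, and is used on graph associahedra in~\cite{MP,CPV1,Ito}.

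\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:overview} outlines the algorithm. Section~\ref{sec:formal} contains the proofs, and Section~\ref{sec:further} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and rooted trees.}
We write $V=V(G)$. A nonempty set $X\subseteq V$ is \emph{connected} if $G[X]$ is. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$; these vertices are \emph{adjacent} to $X$. Two connected sets \emph{touch} if their union is connected.

In a rooted forest, $x$ is \emph{above} $y$, and $y$ is \emph{below} $x$, if $x$ is a strict ancestor of $y$. Two vertices are \emph{comparable} if they are equal or one is above the other, and a \emph{chain} is a set of pairwise comparable vertices. A rooted forest on $V$ is \emph{valid} if the ends of every edge of $G$ are comparable. Elimination trees are valid. In a valid forest, every connected set $X$ has a \emph{top}, that is, a vertex above all its other vertices. The tops of touching sets are comparable.

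A \emph{tube} of an elimination tree consists of a vertex, its \emph{root}, and all vertices below it. A connected set $X$ is a tube if and only if all of $N(X)$ is above its top. Two tubes of the same tree are nested or do not touch.

\paragraph{Linear orders and rotations.}
A linear order of $V$ defines the elimination tree in which the top of every connected set is its first element. Hence all linear extensions of a valid forest define the same elimination tree. Swapping two consecutive elements of the order changes the tree by at most one rotation. Conversely, the rotation of $uv$ is obtained by swapping $u$ and $v$ in a linear extension in which they are consecutive. It destroys the tube of $v$, creates a new tube with root $u$, and keeps all other tubes. The next facts are immediate from this description.

\begin{observation}\label{obs:basic}
Consider the rotation of $uv$, where $u$ is the parent, and connected sets $X,X'$.
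\begin{enumerate}
\item[(a)] The top of $X$ changes if and only if it is $u$ and $v\in X$. It then becomes $v$.
\item[(b)] Suppose that the top of $X$ is above the top of $X'$ before the rotation, and that the tops are comparable after it. Then the first is still above the second, unless they were $u$ and $v$.
\item[(c)] Two consecutive rotations on four distinct vertices can be exchanged. This does not change the tubes in which they take place, nor those that they destroy and create.
\end{enumerate}
\end{observation}

\section{Overview of the algorithm}\label{sec:overview}

We design a \emph{decoder} that receives $G,T,T'$ and a short \emph{advice} string, and reconstructs a given geodesic up to reordering. The algorithm tries all advice strings. After a suitable reordering, $O(k)$ bits tell the decoder at which vertex $u$ each rotation takes place. It remains to say which child subtree $C$ of $u$ is involved. We can afford $O(\log\log k)$ bits for a typical rotation, and $O(\log k)$ bits for $O(k/\log k)$ exceptional ones.

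To identify $C$, we follow its top during the next $(\log k)^{O(1)}$ rotations in which the top takes part, and record the vertices of $N(C)$ that move below it. If few children of $u$ are adjacent to all of them, then $C$ has a short description. Otherwise we use the main property of geodesics (Lemma~\ref{lem:taut}): a vertex that moves below the top of $C$ and returns takes part in fewer rotations than that top, since it could have traveled just above the top instead. From this we deduce that, with few exceptions, some neighbor of $C$ stays below the top for a long time and keeps many siblings of $C$ there. Then one of three things happens. Either $C$ ends above almost all of these siblings in $T'$; or its top soon merges with the top of an earlier subtree, which locates $C$; or we can charge $C$ to many rotations and treat it as exceptional.

This description of $C$ refers to later rotations, which have not been decoded yet. The decoder therefore skips $C$, continues with an anonymous vertex in place of its root, and starts again once $C$ is identified. This works because the many siblings of $C$ provide, in the meantime, the same connections between the neighbors of $C$ as $C$ itself.

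\section{Formal description of the algorithm}\label{sec:formal}

Until Section~\ref{sec:wrap} we fix a geodesic $T=T_0,T_1,\dots,T_k=T'$ with $k\ge1$. Rotation $t$ transforms $T_{t-1}$ into $T_t$ and involves a parent $u_t$ and its child $v_t$. ``At time $i$'' means ``in $T_i$'', and $\tp_i(X)$ is the top of $X$ at time $i$. The \emph{weight} of a vertex is the number of rotations involving it, and $w(X)$ is the total weight of a set $X$. Thus $w(V)=2k$. We set
\[
\lambda=\lceil\log_2k\rceil+2,\quad W=2\lambda^2+1,\quad h=W+\lambda,\quad P=h\lambda,\quad R=P^2+2P+2 .
\]

\subsection{Three properties of geodesics}

\begin{lemma}\label{lem:event}
Let $s<t$, and let $C$ be a tube at times $s-1$ and $t$ but not at time $s$. Then $N(C)$ is not a chain at some time in $[s,t-1]$.
\end{lemma}
\begin{proof}
Suppose otherwise. For $s-1\le i\le t$, take a linear extension of $T_i$ and move the vertices of $C$ to the end, keeping their order. Let $T_i^*$ be the resulting elimination tree. It does not depend on the extension. Indeed, all these orders extend the valid forest obtained by restricting the ancestor relation to $V\setminus C$ and to $C$, and hanging $C$ below the lowest vertex of $N(C)$. Consecutive trees $T_i^*$ thus differ by at most one rotation. Since $T_s^*=T_{s-1}^*=T_{s-1}$ and $T_t^*=T_t$, the geodesic can be shortened, a contradiction.
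\end{proof}

\begin{lemma}\label{lem:taut}
Let $X$ be connected and $x\in N(X)$. Suppose that $x$ is above the top of $X$ at times $s-1$ and $t$, and below it at times $s,\dots,t-1$. Among the rotations strictly between $s$ and $t$, let $\alpha$ involve the current top of $X$ and let $\beta$ involve $x$. Then $\beta\le\alpha-2$.
\end{lemma}
\begin{proof}
For $s\le i<t$, take a linear extension of $T_i$ and move $x$ to just before $\tp_i(X)$. The resulting tree $T_i^*$ is well defined, because removing $x$ from $T_i$ and reinserting it as the parent of $\tp_i(X)$ gives a valid forest. Rotations $s$ and $t$ exchange $x$ with the top of $X$, so $T^*_s=T_{s-1}$ and $T^*_{t-1}=T_t$. A rotation in between induces no swap in the modified order if it involves $x$, at most two swaps if it involves the top, and one swap otherwise. Hence $t-s+1\le(t-s-1)+\alpha-\beta$.
\end{proof}

A tube of $T$ is \emph{settled} if it is also a tube of $T'$ and carries the same rooted subtree in both trees. A settled tube of positive weight is destroyed at some point, since otherwise all rotations within it could be dropped. In particular, its root has positive weight.

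\begin{lemma}\label{lem:helper}
Let $D'\subsetneq D$ be settled tubes with $w(D')>0$, $w(D\setminus D')\le\lambda$, and $w(D)\ge W$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Two vertices of $N(D)\cap N(D')$ are incomparable at some time.
\item[(b)] Some $x\in N(D)$ is below the top of $D$ at some time, and every path in $G[D]$ from the root of $D$ to a neighbor of $x$ meets $D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail. Let $U$ be the set of vertices of positive weight in $D\setminus D'$. It has at most $\lambda$ elements and is closed under taking ancestors within $D$. The components of $G[D\setminus U]$ are $D'$ and some tubes of weight zero. For each of these components, the neighbors outside $D$ form a chain at all times.

Let $\Pi$ be the component of $G[D\setminus D']$ containing the root of $D$, and let $p_i=\tp_i(\Pi)$. As (b) fails, each vertex of $N(D)$ is adjacent to $\Pi$ or always above $D$. In both cases it is comparable with $p_i$ at time $i$.

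Restrict $T_i$ to $(V\setminus D)\cup\{p_i\}$, and replace $p_i$ by a path on $U$ in a fixed order compatible with $T$. Hang the subtree of $T$ on each component of $G[D\setminus U]$ below the lowest neighbor of that component. By the above, this forest is valid. Let $T_i^*$ be the elimination tree defined by its linear extensions. Then $T^*_0=T$ and $T^*_k=T'$.

A rotation that avoids $D$ changes $T_i^*$ by at most one rotation. A rotation between the top of $\Pi$ and a vertex outside $D$ changes it by at most $|U|$ rotations, and there are at most $\lambda$ of these. The other rotations do not change it. At least $w(D)/2$ rotations involve $D$, so the distance is at most $k-w(D)/2+\lambda^2<k$, a contradiction.
\end{proof}

\subsection{Cells and the order of the rotations}

A \emph{cell} is a tube together with a maximal interval of times during which it is a tube. We use the same letter for a cell and its vertex set. A cell is \emph{initial} if it exists at time $0$, and \emph{final} if it exists at time $k$. Rotation $t$ \emph{belongs} to the cell whose root changes from $u_t$ to $v_t$. It destroys a cell $C_t$, whose last root is $v_t$, and creates a cell $B_t$, whose first root is $u_t$. We say that $C_s$ is \emph{older} than $C_t$ if $s<t$.

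Define the procedure $\Run(F)$ for a cell $F$ as follows: for each rotation $t$ belonging to $F$, in order, call $\Run(C_t)$ and then perform $t$. The \emph{main procedure} calls $\Run$ on the final cells, in a fixed preorder of $T'$. Every rotation is performed exactly once.

\begin{lemma}\label{lem:order}
By exchanges as in Observation~\ref{obs:basic}(c), the rotations can be put in the order of the main procedure. In that order, each cell exists when it is called, and all existing cells that strictly contain it have been called before. A rotation belongs to a final cell $F$ for some choice of that rotation if and only if the root of $F$ at its call differs from its root in $T'$.
\end{lemma}
\begin{proof}
A rotation involving the root of a cell $F$ either belongs to $F$ or destroys $F$. A child cell of $F$ can only be destroyed by a rotation belonging to $F$, as long as $F$ exists.

Suppose that the first $j$ rotations are in the desired order. If $F$ exists at time $j$ and $t$ is the next rotation belonging to it, then $C_t$ is already a child of $F$ at time $j$. Likewise, the children of a final cell with no rotation left are final. By induction, the cells called by the procedure exist. If $t$ is the next rotation that the procedure performs, then $C_t$ has no rotation left and $t$ is the next rotation of its parent cell. So no rotation strictly between $j$ and $t$ involves $u_t$ or $v_t$, and $t$ can be moved to position $j+1$.

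Finally, suppose that a final cell $F$ has rotations, but has the same root $x$ before and after them. The first child $C$ that they destroy is a tube again afterwards, and $N(C)\subseteq\{x\}\cup N(F)$ is a chain throughout. This contradicts Lemma~\ref{lem:event}.
\end{proof}

From now on the geodesic is in this order. Its recursive calls form a plane forest with $k$ edges, which takes $O(k)$ bits to describe.

\begin{definition}[class of a cell]
A cell is \emph{dormant} if it is initial, settled, and of weight less than $W$. Dormant cells and final cells have \emph{class} $0$. Any other cell $F$ has class $1+\lfloor\log_2w(F)\rfloor\in[1,\lambda]$.
\end{definition}

\begin{lemma}\label{lem:initial}
The classes of all initial cells can be recovered from $G,T,T'$ and $O(k\log\lambda)$ bits.
\end{lemma}
\begin{proof}
It suffices to describe the at most $k$ initial cells that are destroyed and not dormant. The tubes of $T$ that are not tubes of $T'$ are among them and are known. If a common tube of $T$ and $T'$ is destroyed, then so is its parent tube in $T$, by Lemma~\ref{lem:event}.

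The unsettled tubes form a subtree of $T$. Its leaves are not tubes of $T'$, so there are at most $k$ of them. Going from the root down, we spend one bit on each unsettled child of a destroyed tube. This takes $O(k)$ bits and determines the unsettled tubes that are destroyed.

The settled tubes of weight at least $W$ remain. They form a forest with at most $2k/W$ leaves, which splits into $O(k/W)$ paths without branching. Cut each path greedily into maximal segments whose first and last tubes $D\supseteq D'$ satisfy $w(D\setminus D')\le\lambda$. The differences between the first tubes of consecutive segments are pairwise disjoint and have weight greater than $\lambda$. Hence there are $O(k/\lambda)$ segments, each with at most $\lambda+1$ tubes.

We describe the segments from the root down. If $x\in N(D)$ is ever below the top of $D$, then all tubes of $T$ that contain $D$ and lie below $x$ are destroyed. So $x$ is one of the $k$ nearest ancestors of $D$, and can be named with $O(\lambda)$ bits. This applies in particular to two vertices of $N(D)$ that are incomparable at some time. Such a pair exists by Lemma~\ref{lem:event}, and every tube of $T$ adjacent to both of its vertices is destroyed. We specify $D$ by its parent, such a pair, and its index among the at most $k$ children adjacent to the pair. This takes $O(\lambda)$ bits.

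If $D'\ne D$, apply Lemma~\ref{lem:helper}. In case (a), name the two vertices. At each step from $D$ down to $D'$, the next tube is one of at most $\lambda+1$ children adjacent to both, since all such children have positive weight. In case (b), name $x$ and compute a canonical path in $G[D]$ from the root of $D$ to a neighbor of $x$. At each step the next tube meets this path. At most $\lambda+1$ children do so, since at most $\lambda$ vertices have been removed from $D$. In both cases each step takes $O(\log\lambda)$ bits.
\end{proof}

\subsection{Twins and deadlines}

Let $C=C_t$. Its \emph{siblings} are the other cells rooted at children of $u_t$ at time $t-1$. Its \emph{track} is the sequence of rotations $i\ge t$ that involve $\tp_{i-1}(C)$. A vertex $x\in N(C)$ is \emph{under} $C$ at a time $i\ge t$ if it is below $\tp_i(C)$. This status changes only when $x$ is rotated with the top of $C$, and we then say that $x$ \emph{enters} or \emph{exits} $C$. For instance, $u_t$ enters at rotation $t$.

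An entry is \emph{short} if the vertex exits at one of the next $P$ rotations of the track, and \emph{long} otherwise. By Lemma~\ref{lem:taut},
\begin{equation}\label{eq:short}
\text{a vertex takes part in at most $P$ rotations from a short entry to its exit, both included.}
\end{equation}

\begin{definition}[twins and deadline]
A \emph{twin} of $C=C_t$ at time $i\ge t$ is a sibling of $C$ whose class is at least that of $C$, and that is adjacent to every vertex that has entered $C$ up to time $i$. The \emph{deadline} of $C$ is the first rotation $\theta$ of its track such that
\begin{enumerate}
\item[(D1)] $C$ has at most $R$ twins at time $\theta$, or
\item[(D2)] $\theta$ is the $P$-th rotation of the track, or
\item[(D3)] $\theta$ is a long entry.
\end{enumerate}
The cell $C$ is \emph{pending} at the times $i$ with $t\le i<\theta$.
\end{definition}

If $C$ has class $c\ge1$, then $w(C)<2^c$, while any two twins have total weight at least $2^c$.

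\begin{lemma}\label{lem:witness}
The deadline exists. If $C$ is ever pending, there are two cells that are twins at all its pending times and whose union $K(C)$ satisfies the following at each of these times.
\begin{enumerate}
\item[(a)] Some vertex is under $C$. The top of $C$ and all vertices of $N(C)$ are above all of $K(C)$.
\item[(b)] A tube that touches $C$ and is not contained in $C$ contains a vertex under $C$, and hence contains $K(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $t$ is not the deadline. Let $I$ be the maximal interval of times starting at $t$ in which $C$ is not a tube and none of (D1)--(D3) has occurred. At each time in $I$ some vertex is under $C$, and its entry is short. In particular $k\notin I$.

By~\eqref{eq:short}, at most $P^2$ rotations involve a vertex between an entry in $I$ and the corresponding exit. There are more than $R$ twins at the end of $I$, so two of them avoid all these rotations. Let $F$ be either of the two.

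Every vertex $x$ that enters during $I$ is adjacent to $F$, and is above $F$ at time $t$. Consider the first rotation in $I$ that moves such an $x$ below the top of $F$. Just before it, $x$ is the parent of that top. By the choice of $F$, the vertex $x$ is not under $C$. So $x$ is above some vertex under $C$, which is itself above $F$, a contradiction. The top of $C$ and the remaining neighbors of $C$ are above the vertices under $C$. This proves (a) throughout $I$.

In particular $N(C)$ is a chain throughout $I$. By Lemma~\ref{lem:event}, $C$ is not a tube at the first time after $I$, so this time is the deadline.

A tube as in (b) contains a vertex of $N(C)$. That vertex is under $C$, or above all vertices under $C$.
\end{proof}

The \emph{rank} of $C_t$ is $\min\{w(C_t),W\}+\lfloor\log_2w(C_t)\rfloor\in[1,h]$.

\begin{lemma}\label{lem:overlap}
Let $C=C_t$ touch a cell $D$ that is pending at time $t-1$.
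\begin{enumerate}
\item[(a)] If $C\not\subseteq D$, then $K(D)\subseteq C$ and no vertex of $D$ enters $C$ before the deadline of $C$. If also $D\not\subseteq C$, then the top of $D$ is above the top of $C$ while $C$ is pending.
\item[(b)] If $C$ and $D$ are pending at the same time and have the same top at that time, then one strictly contains the other and has larger rank.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma~\ref{lem:witness}(b) gives $K(D)\subseteq C$. Suppose that a vertex of $D$ enters $C$ before the deadline. Then $D\not\subseteq C$, so $C$ did not coexist with $D$ and is not dormant. More than $R$ twins of $C$ touch $D$. They avoid $K(D)$, so they are contained in $D$. If $D$ is dormant, this is impossible because they have positive weight and $R>W$. If $D$ has class $c\ge1$, then $w(C)\ge w(K(D))\ge2^c$, so each of these twins has weight at least $2^c>w(D)$, which is again impossible. For the last assertion, a vertex of $D\cap N(C)$ stays above $C$.

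(b) We have $C\neq D$, since $D$ is not a tube at time $t-1$, and the two sets are nested by (a). The larger one contains a vertex under the smaller one, so its weight is strictly larger. This suffices if the smaller one has weight less than $W$. Otherwise let $c\ge1$ be the class of the smaller one. If $D\subsetneq C$, then $w(C)\ge w(K(D))\ge2^c$. If $C\subsetneq D$, then a vertex of $D$ has entered $C$. So the twins of $C$ touch $D$, all but at most one lie in $D$, and $w(D)\ge2^c$. In both cases the rank increases.
\end{proof}

\begin{lemma}\label{lem:mult}
At any time, a vertex is the top of at most $h$ pending cells, is under at most $Ph$ pending cells, and belongs to at most $h(P^2+1)$ pending cells.
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:overlap}(b). A vertex under a pending cell entered it at one of its own last $P$ rotations, by~\eqref{eq:short}. This gives the second bound.

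The pending dormant cells containing a vertex are nested and have distinct weights, so there are fewer than $W$. Now fix a class $c\ge1$. Let $D$ be the oldest pending cell of class $c$ containing the vertex, and let $C=C_t$ be another one. Since $w(C)<2^c$, Lemma~\ref{lem:overlap}(a) gives $C\subsetneq D$. If $u_t\in D$, then all twins of $C$ but at most one lie in $D$, contradicting $w(D)<2^c$. So $u_t$ is under $D$ at time $t-1$, which leaves at most $P^2$ possibilities for $t$.
\end{proof}

\subsection{Four types of cells}

We give each cell $C=C_t$ a type. If (D1) holds at its deadline, then $C$ is \emph{distinguished}. Otherwise, if (D2) holds, then $C$ is \emph{explicit}. In the remaining case the deadline is a long entry, and we call the next $P$ rotations of the track the \emph{extension} of $C$. If fewer than $P$ rotations remain on the track, then $C$ is \emph{terminal}.

We process the other cells from oldest to newest. Suppose that some older cell $D$ of the same class as $C$ has been declared explicit in this process, and that some rotation $r$ lies in both extensions and satisfies $\tp_{r-1}(C)=\tp_{r-1}(D)$. Then $C$ is a \emph{guest} of $D$. If there is no such $D$, we declare $C$ \emph{explicit}.

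\begin{lemma}\label{lem:explicit}
There are $O(k/\lambda)$ explicit cells, and none of them is dormant.
\end{lemma}
\begin{proof}
There are $2k$ pairs consisting of a rotation and one of its two vertices. Each rotation on a track yields such a pair, by taking the current top. A cell that is explicit by (D2) uses $P-1$ pairs while pending, and each pair is used by at most $h$ such cells. Every other explicit cell uses $P$ pairs in its extension, and each pair is used in this way at most once per class. The total is at most $2kh/(P-1)+2k\lambda/P=O(k/\lambda)$.

The track of a dormant cell has fewer than $W\le P$ rotations, and its vertex set is a tube at time $k$. So neither (D2) nor (D3) can occur for it.
\end{proof}

\begin{observation}\label{obs:below}
Let $F$ be a sibling of $C=C_t$. Suppose that, at each time in $[t,j]$, some vertex under $C$ is adjacent to $F$, and that no vertex of $F$ takes part in the track of $C$ up to time $j$. Then $\tp_j(F)$ is below $\tp_j(C)$.
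\end{observation}

Indeed, the two tops remain comparable, so Observation~\ref{obs:basic}(b) applies. Suppose that the deadline of $C$ is a long entry and that $F$ is a twin at the deadline. Then the first hypothesis holds at all times before the last rotation of the extension, and up to time $k$ if $C$ is terminal.

\begin{lemma}\label{lem:guest}
If $C=C_t$ is a guest of $D$, then there is a vertex $y\in D\cap N(C)$. It is adjacent to at most $2P+1$ siblings of $C$ whose class is at least that of $C$.
\end{lemma}
\begin{proof}
Let $c\ge1$ be the common class. Two twins of $D$ at its deadline avoid the first $2P$ rotations of its track, so they are below the top of $D$ at time $t-1$. If $D\subseteq C$, then they lie in $C$ and $w(C)\ge2^c$, a contradiction. Since $D$ is connected and meets $C$, the vertex $y$ exists.

At most one sibling of class at least $c$ is contained in $D$. Every other sibling adjacent to $y$ contains a vertex that is under $D$ at time $t-1$, and there are at most $2P$ such vertices.
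\end{proof}

\subsection{Running the procedure with missing information}\label{sec:runs}

The \emph{origin} of a cell is its root in $T$ if it is initial, and the rotation creating it otherwise. The forest of calls and the origins of the called cells determine the geodesic. The decoder learns the origins of the cells $C_t$ one at a time. We call $C_t$ \emph{resolved} once its origin is known.

A \emph{run} follows the main procedure from the start, but \emph{skips} the call of every unresolved cell $C_t$. Rotation $t$ itself is still \emph{processed}. A \emph{moment} of the run is time $0$ or the time just after a processed rotation. At a given moment, a vertex is \emph{hidden} if it lies in a cell skipped so far. A tube is \emph{hidden} if all its vertices are, and \emph{visible} otherwise. A \emph{veil} is an inclusion-maximal cell among those skipped so far.

The run stops as soon as it processes a rotation that is the deadline of a veil; this may be the cell that it has just skipped. The oldest such veil is then resolved, and a new run begins.

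If the top of a veil lies in a cell that is being skipped, then so does the whole veil, which ceases to be one. So the run cannot miss the deadline of a veil, and \emph{at every moment before the run stops, all veils are pending}. The following statements concern such moments. By Lemma~\ref{lem:overlap}(a), if a veil $E$ touches a newer veil $E'$, then
\begin{equation}\label{eq:veils}
K(E)\subseteq E',\quad\text{no vertex of $E$ is under $E'$,}\quad\text{and the top of $E$ is above that of $E'$.}
\end{equation}
The \emph{owner} of a hidden vertex is the newest veil containing it.

\begin{lemma}\label{lem:owner}
All vertices of a hidden tube $F$ have the same owner $E$, and $F\ne E$. The parent $y$ of the root of $F$ has owner $E$ if it is hidden, and is under $E$ otherwise.
\end{lemma}
\begin{proof}
Let $E$ be the newest veil meeting $F$. If $F\not\subseteq E$, then $F$ contains a vertex under $E$. This vertex lies in an older veil, contradicting~\eqref{eq:veils}. So $F\subseteq E$, and $F\neq E$ since $E$ is not a tube. Hence $y$ lies in $E$ or is under $E$.

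Suppose that $y$ has an owner $E'\ne E$. If $E'$ is older than $E$, then $y$ is under $E$. If $E'$ is newer, then $F$ touches $E'$ and avoids it, so a vertex of $F\subseteq E$ is under $E'$. Both contradict~\eqref{eq:veils}.
\end{proof}

\emph{Every cell called by a run is visible at its call.} A resolved cell was visible when it was last skipped, and later runs hide fewer vertices. For final cells, note that once a final cell has been run, its root and the vertices above it never move again. They are not hidden, as the top of a pending cell must move again. By Lemma~\ref{lem:owner}, the children of that cell are visible.

\begin{definition}[hull]
Let $F$ be a visible tube, and let $A$ be the set of non-hidden vertices above its root. The \emph{hull} $\widehat F$ of $F$ is the component of $G-A$ containing $F$.
\end{definition}

\begin{lemma}\label{lem:hull}
With this notation, the following hold.
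\begin{enumerate}
\item[(a)] All vertices of $\widehat F\setminus F$ are hidden.
\item[(b)] Each veil $E\subseteq\widehat F$ satisfies $K(E)\subseteq F$ or touches a newer veil. Its top is above a vertex of~$F$.
\item[(c)] Let $x\in A$ be adjacent to $\widehat F$ but not to $F$. Then there is a veil $E\subseteq\widehat F$, with its top above the root of $F$, such that $x\in N(E)$ and $x$ does not enter $E$ before the deadline of $E$.
\item[(d)] Within a run, the hull of a cell does not change while the cell exists and is visible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a component of the subgraph induced by the hidden vertices, and let $E_H$ be its newest veil. Every other veil $E\subseteq H$ touches a newer one. To see this, take a shortest sequence of consecutively touching veils from $E$ to $E_H$. If its oldest member $E'$ were in the interior, then both neighbors of $E'$ in the sequence would contain $K(E')$, giving a shortcut. So $E$ is its oldest member. By~\eqref{eq:veils}, the top of every veil in $H$ is therefore above $K(E_H)$.

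Let $x\in N(H)$, and let $E$ be the newest veil in $H$ adjacent to $x$. If $E\ne E_H$, then $K(E)$ lies in a newer veil, so $x$ is not adjacent to $K(E)$. Hence
\begin{equation}\label{eq:nb}
E=E_H,\quad\text{or}\quad x\text{ does not enter $E$ before its deadline.}
\end{equation}
In both cases $x$ is above $K(E_H)$. Thus
\begin{equation}\label{eq:chain}
N(H)\text{ is a chain, and it lies above }K(E_H).
\end{equation}

If $H$ touches $F$, then $F$ contains a vertex of $N(H)$, because $F$ is connected and visible. Then $K(E_H)\subseteq F$ and $N(H)\subseteq F\cup A$. So $\widehat F$ is the union of $F$ and the components $H$ touching it, which gives (a) and (b).

In (c), $x$ lies in $N(H)$ for such a component; take $E$ as above. Also when $E=E_H$, the vertex $x$ is not adjacent to $K(E)\subseteq F$, so it does not enter $E$ before its deadline. As $E\not\subseteq F$, its top is above the root of $F$ by (b).

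For (d), hidden vertices stay hidden, so the hull does not shrink. A vertex of $N(\widehat F)$ is above $F$, so it cannot become hidden while $F$ stays visible. By (a), it cannot join the hull either.
\end{proof}

\subsection{Description of the decoder}\label{sec:decoder}

The advice contains the data of Lemma~\ref{lem:initial}. For each rotation $t$, it also contains the following $O(\log\lambda)$ bits, which are read when $t$ is first processed.
\begin{itemize}
\item The classes of $B_t$ and $C_t$, the rank and the type of $C_t$, and the position of its deadline on its track.
\item Two thresholds for each ordering $(a,b)$ of $\{u_t,v_t\}$. By Lemma~\ref{lem:overlap}(b), the cells $C$ that are pending at time $t-1$ with top $a$ are nested according to their ranks. The thresholds are the least rank with $b\in C\cup N(C)$ and the least rank with $b\in C$, or $\infty$ if there is none.
\end{itemize}

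\paragraph{Names.}
The decoder stores a \emph{name} for the root of each cell. For initial cells it is the actual vertex. A call starts with the name stored at the origin of the cell and returns the name of its last root. When $C_t$ is skipped, the decoder creates a new symbol, a \emph{mask}, as the name of $v_t$. It stores the name of $u_t$ with $B_t$.

A name stored within a skipped cell is never used again in this run, since hidden cells are not called. Consequently, a name in use is a mask exactly when its vertex is hidden, and the owner of that vertex has not changed since the mask was created. In particular, the decoder knows the non-hidden vertices above the current cell.

\paragraph{Following the veils.}
When a visible cell is skipped, the decoder starts following the name of its top. At each rotation involving this name, the thresholds tell it whether the top changes and whether a vertex enters or exits. It records the entries and recognizes the deadline. If the cell ceases to be a veil, this name simply does not appear again.

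\begin{observation}\label{obs:mask}
Suppose that a hidden vertex $y$ enters a veil $C=C_t$. Then this rotation is the deadline of $C$, and $C$ contains a vertex that entered the owner of $y$ earlier.
\end{observation}

Indeed, the owner $E$ of $y$ is older than $C$. This is clear if the entry is rotation $t$, and follows from~\eqref{eq:veils} otherwise. Now apply Lemmas~\ref{lem:overlap}(a) and~\ref{lem:witness}(b). In particular, the decoder knows the actual identity of every vertex that enters a veil before its deadline.

Each name carries a set of skipped cells. For an actual vertex, it is the set of veils that the vertex is under. For the mask created at rotation $t$, it is $\{C_t\}$ if $C_t$ is visible, and the current set of the name of $u_t$ otherwise. By Lemma~\ref{lem:mult}, these sets have size at most $Ph$. By Lemma~\ref{lem:owner} and induction, the set of a mask contains the owner of its vertex. We write $\cP_t$ for the set of the name of $u_t$ just before rotation $t$.

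\paragraph{Queries.}
When processing rotation $t$, the decoder may put three queries to the advice.
\begin{enumerate}
\item[(Q1)] If $C_t$ is skipped: is $C_t$ visible?
\item[(Q2)] If $u_t$ is hidden and the run does not stop: is $B_t$ visible? A positive answer comes with a vertex of $B_t$ that has entered a member of $\cP_t$. Such a vertex exists by Lemma~\ref{lem:witness}(b), applied to the owner of $u_t$, and it takes $O(\log\lambda)$ bits.
\item[(Q3)] If $C_t$ is skipped, for each $E$ in the set of the new mask: should this mask be \emph{tagged} with $E$? The answer is positive only if the tag is requested in the proof of Lemma~\ref{lem:resolve}. This happens at most once per resolved cell, and only if $v_t\in E$.
\end{enumerate}
The answers are kept for later runs. Each query (Q3) is put once for each pair $(t,E)$. A positive answer to (Q1) or (Q2) remains true. After a negative answer, the tube lies in a member of $\cP_t$ by Lemma~\ref{lem:owner}, so the query is put again only after a member of that set has been resolved.

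\begin{lemma}\label{lem:queries}
The answers to all queries of all runs can be encoded with $O(k\log\lambda)$ bits.
\end{lemma}
\begin{proof}
Fix $t$. If $u_t$ is not hidden, then $\cP_t$ consists of pending cells that $u_t$ is under at time $t-1$. Otherwise, the owner $E$ of $u_t$ is one of at most $h(P^2+1)$ cells, by Lemma~\ref{lem:mult}. Then $\cP_t$ is either $\{E\}$, or equals $\cP_j$ for one of the at most $P^2$ rotations $j$ at which $u_j$ is not hidden and is under $E$. So only $\lambda^{O(1)}$ different cells occur in $\cP_t$ over all runs.

Hence there are $k\lambda^{O(1)}$ queries, and at most $3k$ of them get a positive answer. By the concavity of the logarithm, the gaps between the positive answers take $O(k\log\lambda)$ bits in total.
\end{proof}

\paragraph{Finding origins.}
The decoder \emph{registers} each initial cell, whose hull is the cell itself. It also registers each visible cell $B_t$ when it is created, together with its hull. It can compute this hull because it knows a vertex of $B_t$, namely $u_t$ or the one given by (Q2).

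\begin{lemma}\label{lem:origin}
Let $F$ be a visible cell that has not been called, but whose current parent has been. Among the registered cells with hull $\widehat F$ that have not been called, $F$ was registered last.
\end{lemma}
\begin{proof}
The cell $F$ was not created within a skipped call, so it was registered, with the same hull by Lemma~\ref{lem:hull}(d). Suppose that an uncalled cell $B$ with this hull was registered later. By Lemma~\ref{lem:hull}(a), $B$ contains a non-hidden vertex of $F$, so the two are nested. No processed rotation has taken place within $F$ since its creation, so $B\supsetneq F$. All existing cells that strictly contain $F$ have been called. Thus $B$ was destroyed without being called, and $F$ is hidden, a contradiction.
\end{proof}

At its call, a final cell is its own hull, so Lemma~\ref{lem:origin} gives its origin. If the name of its root is its root in $T'$, then it has no rotations, by Lemma~\ref{lem:order}. Otherwise it has some, and the decoder reads its plane tree of calls from the advice, unless it has done so in an earlier run. Thus the decoder can carry out every run.

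\subsection{Resolving a cell at its deadline}

\begin{lemma}\label{lem:resolve}
Suppose that a run stops at the deadline $\theta$ of a veil $C=C_t$. The origin of $C$ can be recovered from $O(\lambda)$ further bits if $C$ is explicit, and from $O(\log\lambda)$ further bits otherwise.
\end{lemma}
\begin{proof}
An explicit cell is not dormant, so its origin is one of at most $2k$ known possibilities. Assume that $C$ is not explicit.

Consider the moment just before $C$ was skipped. Between this moment and time $t-1$, all rotations take place within $C$. Hulls, veils, and hidden vertices refer to this moment unless stated otherwise. Let $A$ be the set of non-hidden vertices above $C$. By Lemma~\ref{lem:origin}, it suffices to identify the component $\widehat C$ of $G-A$.

If a mask enters $C$ at rotation $\theta$, then Observation~\ref{obs:mask} lets us name a vertex of $C$ with $O(\log\lambda)$ bits. So assume that all vertices entering $C$ up to time $\theta$, including $u_t$, are known vertices of $A$. A \emph{candidate} is a component of $G-A$ that is adjacent to all of them, and for which the rule of Lemma~\ref{lem:origin} returns a cell whose class is at least that of $C$. The decoder can list the candidates, and $\widehat C$ is one of them.

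\begin{claim}\label{cl:phantom}
At most $Ph$ candidates are not hulls of visible children of $u_t$.
\end{claim}
\begin{proof}[Proof of claim]
Consider such a candidate and a neighbor $q$ of $u_t$ in it. If $q$ is not hidden, then it is below $u_t$ and the candidate is the hull of a visible child. So $q$ lies in a component $H$ of hidden vertices. By~\eqref{eq:chain}, a vertex of $N(H)\setminus A$ would also be below $u_t$. Hence $N(H)\subseteq A$ and the candidate is $H$.

Some vertex is under the newest veil $E_H$. It is not hidden, by~\eqref{eq:veils}, so it lies in $A$. Thus the tops of all veils in $H$ are above $u_t$, and~\eqref{eq:nb} shows that $u_t$ is under $E_H$. Now apply Lemma~\ref{lem:mult}.
\end{proof}

Let $Z$ be the set of vertices taking part in the first $2P$ rotations of the track of $C$ and, if $C$ is a guest of $D$, of the track of $D$. Thus $|Z|\le8P$. A visible sibling $F$ of $C$ is \emph{good} if $\widehat F$ is a candidate that avoids $Z$. All but at most $Ph+8P$ candidates are hulls of good siblings.

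\begin{claim}\label{cl:twin}
Every good sibling $F$ is a twin of $C$ at time $\theta$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\mathcal E$ be the set of veils contained in $\widehat F$ but not in $F$. We show by induction on $i\in[t,\theta]$ that $F$ is a twin at time $i$ and that, if $i<\theta$, each $E\in\mathcal E$ is pending at time $i$ with $\tp_i(E)$ above $\tp_i(C)$.

By Lemma~\ref{lem:hull}(b), the tops of the members of $\mathcal E$ are above $u_t$ at time $t-1$. So $u_t$ is adjacent to $F$ by Lemma~\ref{lem:hull}(c), and the statement holds for $i=t$.

Let $i>t$. Suppose that a vertex $x$ not adjacent to $F$ enters $C$ at rotation $i$. By Lemma~\ref{lem:hull}(c) and the induction hypothesis, at time $i-1$ the vertex $x$ is above the top of some $E\in\mathcal E$, which is above the top of $C$. But $x$ is then the parent of the top of $C$, a contradiction. So $F$ is a twin at time $i$.

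Now let $i<\theta$ and $E\in\mathcal E$. A cell containing $E$ whose call is skipped at a time in $[t,i-1]$ would also contain $C$, which is still a veil when the run stops. So there is no such cell, and if $i$ were the deadline of $E$, the run would have stopped at $i$. Hence all members of $\mathcal E$ are pending at time $i$. Going through $\mathcal E$ from newest to oldest, Lemmas~\ref{lem:hull}(b) and~\ref{lem:overlap}(a) show that $\tp_i(E)$ is above a vertex of $F$. By Observation~\ref{obs:below}, $\tp_i(C)$ is above all of $F$. The two tops are therefore comparable. As $E$ avoids $Z$, Observation~\ref{obs:basic}(b) completes the induction.
\end{proof}

\medskip\noindent\textbf{Case 1: $C$ is distinguished.}
By Claim~\ref{cl:twin} there are at most $R+Ph+8P$ candidates, and we give the index of $\widehat C$ among them.

\medskip\noindent\textbf{Case 2: $C$ is terminal.}
Let $F$ be good. By Observation~\ref{obs:below}, its top is below that of $C$ at all times from $t$ on. We show that $\widehat F=F$. Otherwise some veil $E\not\subseteq F$ touches $F$, and $F$ contains a vertex $z$ under $E$. The top of $E\cup F$ is above that of $C$ at time $t-1$. It stays so by Observation~\ref{obs:basic}(b), since $E\cup F$ avoids $Z$, and so it never lies in $F$. But the entry of $z$ is short, and once $z$ has exited $E$, the top of $E\cup F$ lies in $F$. This is a contradiction.

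Order the candidates by their first vertex in a fixed linear extension of $T'$. All good siblings come after $\widehat C$, so its index is at most $Ph+8P$.

\medskip\noindent\textbf{Case 3: $C$ is a guest of $D$.}
Let $r$ be the rotation in the definition of a guest, and let $y$ be given by Lemma~\ref{lem:guest}. Let $\Gamma$ be the vertex set of the path from $u_t$ up to $y$ in $T_{t-1}$.

\begin{claim}\label{cl:gap}
Let $F$ be good, and let $X\supseteq F$ be connected with $\tp_{t-1}(X)\in\Gamma$. Then $X$ meets $Z$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose not. At time $t-1$ the top of $D$ lies in $Z$, so it is above the top of $X$, which is above the top of $C$. During $[t,r-1]$ the top of $F$ is below that of $C$, by Observation~\ref{obs:below}. So the top of $X$ remains comparable with that of $C$, and stays above it. Since $D$ meets $C$, the top of $D$ then remains comparable with that of $X$, and stays above it. This contradicts $\tp_{r-1}(D)=\tp_{r-1}(C)$.
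\end{proof}

\begin{claim}\label{cl:meet}
At most $8P^2h$ good siblings have a hull that meets $\Gamma$.
\end{claim}
\begin{proof}[Proof of claim]
Let $F$ be such a sibling. Let $g$ be the lowest vertex of $\widehat F\cap\Gamma$, and let $E$ be its owner. The tube of $g$ is visible, so it contains a path that starts at $g$, ends at a vertex $z$ under $E$, and otherwise lies in $E$. We show that $z$ lies in $F$ or is adjacent to $F$.

Suppose that $z$ is hidden. By~\eqref{eq:veils} it lies in a newer veil $E'$, which does not contain $g$. The path then contains a vertex of $E\cap N(E')$, so the top of $E'$ is below $g$. By Lemma~\ref{lem:hull}(b) and the choice of $g$, we get $z\in E'\subseteq F$. Suppose now that $z$ is not hidden and not in $F$. Then it is a vertex of $A$ below $g$. By Lemma~\ref{lem:hull}(c) and the choice of $g$, it is adjacent to $F$.

Claim~\ref{cl:gap}, applied to the union of $F$ and the path, gives $z\in Z$. Different siblings give different veils $E$, and each vertex of $Z$ is under at most $Ph$ veils.
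\end{proof}

Set $R'=(Ph+8P)+8P^2h+(2P+1)$. The decoder scans $u_t$ and the vertices above it, from the bottom up, and builds a list of candidates without repetitions.
\begin{itemize}
\item At a vertex of $A$ adjacent to at most $R'$ candidates, it appends these candidates.
\item At a mask, for each tag $E$ in the set of that mask, it appends the candidates containing a vertex that has entered $E$. Such a candidate contains $E$, and hence the masked vertex.
\end{itemize}
Let $F$ be a good sibling whose hull avoids $\Gamma$. By Lemma~\ref{lem:hull}(c), a vertex of $A\cap\Gamma$ adjacent to $\widehat F$ is adjacent to $F$. It then lies in $Z$, by Claim~\ref{cl:gap}. Together with Claim~\ref{cl:meet}, this shows that the list has at most $R'+8PR'$ entries once $y$ has been scanned.

By that point the list contains $\widehat C$. If $y\in A$, then $y$ is adjacent to at most $R'$ candidates, by Lemma~\ref{lem:guest}, Claim~\ref{cl:meet}, and the preceding paragraph. If $y$ is hidden, then $C$ contains a vertex under the owner of $y$, and we request that the mask of $y$ be tagged with this owner. So the index of $\widehat C$ in the list takes $O(\log\lambda)$ bits.
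\end{proof}

\subsection{Putting everything together}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a geodesic of length $k\ge1$, ordered as in Lemma~\ref{lem:order}. The sequence of runs defined in Section~\ref{sec:runs} depends only on this geodesic, so the advice, including the tags, is well defined. Each run that stops resolves one more cell. A run that reaches time $k$ has skipped nothing, since no cell is pending at that time, and it outputs the geodesic. Hence there are at most $k+1$ runs.

The forest of calls and the data attached to the rotations take $O(k\log\lambda)$ bits. By Lemmas~\ref{lem:initial} and~\ref{lem:queries}, so do the initial classes and the answers to the queries. By Lemmas~\ref{lem:explicit} and~\ref{lem:resolve}, resolving the cells takes $O(k/\lambda)\cdot O(\lambda)+O(k\log\lambda)$ bits. The advice thus has $O(k\log\lambda)=O(k\log\log k)$ bits.

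Common and settled tubes can be found in linear time, using preorder numbers. Apart from this, the decoder performs $k^{O(1)}$ traversals of $G$, $T$, and $T'$. It therefore runs in time $k^{O(1)}\cdot(|V(G)|+|E(G)|)$.

Given an instance with $T\neq T'$, we try every length $\ell\le k$ and every advice string of the corresponding size. We abort the decoder if it fails or exceeds its time bound, and we check directly whether its output transforms $T$ into $T'$. Some attempt succeeds if and only if the distance is at most $k$. The attempts can reuse the same space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Up to exchanges, every geodesic is the output of the decoder on some advice string, which gives the first bound. Among the geodesics obtained from one another by exchanges, an intermediate tree is determined by the set of rotations performed so far. So they visit at most $2^k$ trees.
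\end{proof}

\section{Further research}\label{sec:further}

The main question that remains is whether \textsc{Rotation Distance} can be solved in time $2^{O(k)}\cdot|V(G)|^{O(1)}$ on all graphs. The factor $\log\log k$ in our exponent has two sources. An explicit cell costs $\Theta(\log k)$ bits, and one rotation may be charged by cells of $\Theta(\log k)$ different classes. Each of these forces us to follow a track for a polylogarithmic number of steps, so both would have to be avoided.

The combinatorial version of the question may be easier. Do the geodesics between two elimination trees at distance $k$ always visit only $2^{O(k)}$ trees?

\end{document}
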